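# Maximal complexity of the φ⁴ energy landscape at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary points of a classical φ⁴ lattice with $N$ particles in any dimension. The fields and the harmonic nearest-neighbour couplings are periodic and may have any sign and strength. At weak coupling the stationary points are known to be labelled by the $3^N$ sequences of symbols $+,0,-$. We prove that this count obeys a strict alternative at every coupling. Either each finite torus has exactly $3^N$ stationary points, all nondegenerate, or large tori have at most $3^Ne^{-cN}$ of them, with $c>0$. The first case occurs precisely when the stationarity equations have no bounded non-real solution. It follows that the symbolic labelling, and with it the most probable saddle index $1/3$, holds on a closed interval $[0,\epsilon_c]$ common to all sizes, and that $\epsilon_c$ is exactly the coupling at which the complexity first leaves $\ln 3$. The same alternative holds for random couplings.

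## I. Introduction

Let $x_n$ be the scalar displacement of a particle at site $n$ of a $d$-dimensional cubic lattice, $d\ge1$, with potential energy

$$V(\mathbf x)=\sum_n\Big(-h_nx_n-\tfrac12x_n^2+\tfrac14x_n^4\Big)+\frac\epsilon2\sum_{n,m}V_{nm}x_nx_m .\tag{1}$$

How many stationary points does this energy landscape have? With $b_{nm}=-\epsilon V_{nm}$, they are the real solutions of

$$x_n^3=x_n+h_n+\sum_m b_{nm}x_m .\tag{2}$$

We make three assumptions. The couplings are real and symmetric and connect nearest neighbours only. The couplings and the real fields $h_n$ have a period $L_0$ along each axis. No bond parallel to the first axis vanishes. Signs and sizes are otherwise free, so frustrated lattices are included. Ladders and the honeycomb lattice are obtained by deleting transverse bonds.

We use tori whose side $L\ge3$ is a multiple of $L_0$. A torus has $N=L^d$ particles and $M_N\le3^N$ stationary points. The complexity is

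$$\Sigma=\limsup_{N\to\infty}N^{-1}\ln M_N\le\ln3 .\tag{3}$$

Starting from Aubry's anti-continuum limit [1], Schilling [2] showed that for $|h|<h_c=2/(3\sqrt3)$ and small $\epsilon$ the stationary points correspond one-to-one to sequences in $\{+,0,-\}^N$. The number of unstable directions equals the number of zeros, so the saddle index distribution peaks at $1/3$. MacKay and Sepulchre [3] had proved that such continuations exist uniformly in $N$. Later work on chains gave an explicit range of couplings [4] and a localization of all stationary points [5]. These are sufficient conditions, valid at weak coupling.

Much less is known after the first bifurcation. Computations on $3\times3$ and $4\times4$ lattices show real solutions turning complex as the coupling grows [6]. They do not tell whether such losses survive in $N^{-1}\ln M_N$.

The closest rigorous results concern $d=1$, where Eq. (2) describes the orbits of a polynomial diffeomorphism of the plane. Bedford, Lyubich and Smillie proved that such a real map has maximal topological entropy if and only if all its bounded complex orbits are real (Theorem 10.1 of Ref. [7]). Bedford and Smillie added that all periodic points are then saddles (Theorem 1 of Ref. [8]). Topological entropy counts separated orbits, however, whereas $M_N$ also counts stationary points that lie arbitrarily close together. For $d\ge2$ there is no finite-dimensional map at all.

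The purpose of this paper is to replace the smallness of $\epsilon$ by a necessary and sufficient condition, in every dimension. We prove that **exactly one of the following holds:**

**(I)** *Every bounded complex solution of Eq. (2) on $\mathbb Z^d$ is real, and every torus has exactly $3^N$ stationary points, all nondegenerate.*

**(II)** *There is $c>0$ such that $M_N\le3^Ne^{-cN}$ for all sufficiently large tori.*

Thus $\Sigma=\ln3$ is equivalent to (I). A single missing or degenerate stationary point on a single torus lowers the complexity. For $d=1$, the equivalence of the two properties in (I) is contained in Refs. [7,8]. To our knowledge the alternative itself is new in every dimension.

Section II introduces a positivity condition and shows that its failure implies (II). Section III evaluates it in simple cases. Section IV shows that the condition implies (I). Section V treats the critical coupling and random couplings, and the last section discusses what remains open.

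## II. Description by a trace

We work over the complex numbers. A *finite system* is a torus, or a finite set of sites with fixed complex values outside it. Boundary values merely shift the fields.

Fix $R$ with $R^2\ge2+\max_n|h_n|+\max_n\sum_m|b_{nm}|$. If Eq. (2) holds at $n$, and $u\ge1$ bounds the moduli of $x_n$ and its neighbours, then

$$|x_n|^3\le(R^2-1)\,u .\tag{4}$$

Taking the supremum shows that $|x_n|\le\sqrt{R^2-1}$ for every bounded solution on $\mathbb Z^d$, and hence on every torus.

In a finite system with $N$ sites, any polynomial can be reduced by the *moves*

$$x_n^3\to x_n,\qquad x_n^3\to h_n,\qquad x_n^3\to b_{nm}x_m ,$$

summed as in Eq. (2). We call the third kind a transfer from $n$ to $m$. The leading terms $x_n^3$ are coprime, so the remainder is unique. The monomials $x^\alpha$ with $\alpha\in\{0,1,2\}^N$ are therefore a basis of the polynomials modulo Eq. (2).

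Let $X_n$ denote multiplication by $x_n$ on this space. There are $3^N$ complex solutions, counted with multiplicity, and the eigenvalues of $f(X)$ are the values of the polynomial $f$ at these solutions [9]. Their average is

$$\langle f\rangle=3^{-N}\operatorname{Tr}f(X).\tag{5}$$

For a monomial $x^\gamma$ of degree $|\gamma|$, the trace is a sum over $\alpha$ and over sequences of moves leading from $x^{\alpha+\gamma}$ back to $x^\alpha$. To avoid double counting, each move is made at the first available site in a fixed ordering. Let $\nu_n,\nu_n',\nu_{nm}$ count the three kinds of moves. Returning to $\alpha$ requires the balance

$$\gamma_n+\sum_m\nu_{mn}=2\nu_n+3\nu'_n+3\sum_m\nu_{nm}\qquad\text{for all }n.\tag{6}$$

In particular, every site with $\gamma_n>0$ must move.

Each move lowers the degree by at least two, so there are at most $|\gamma|/2$ moves. A site with $\gamma_n=0$ can move only after receiving a transfer. All moves therefore occur within distance $|\gamma|/2$ of the support of $\gamma$. Consequently $\langle f\rangle$ has the same value in all finite systems containing a large enough neighbourhood of the variables of $f$.

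We call this value $\tau(f)$. It is a polynomial in finitely many couplings and fields. The functional $\tau$ is real and linear, satisfies $\tau(1)=1$, and vanishes on multiples of the equations (2).

Let $\|f\|$ be the maximum of $|f|$ when all variables lie in $[-R,R]$. Our condition is

$$|\tau(f)|\le\|f\|\quad\text{for every real polynomial }f.\tag{P}$$

It is a lattice form of Hermite's criterion for real roots [9]. It certainly holds if all solutions on all tori are real.

Suppose that (P) fails. Replacing $f$ by $\|f\|\pm f$, we obtain a *witness*: a real polynomial $f$ that is nonnegative on the real cube and has $\tau(f)=-4\eta<0$. We now show that a witness forces (II).

Put $\lambda=\sqrt2R$ and declare the monomials $\lambda^{-|\alpha|}x^\alpha$ orthonormal. The space becomes a tensor product of $N$ copies of $\mathbb C^3$, with local basis $|0\rangle,|1\rangle,|2\rangle$. Equation (2) gives

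$$X_n=Y_n+\lambda^{-2}\sum_mb_{nm}X_mE_n ,\tag{7}$$

where the operators

$$E_n=|0\rangle\langle2|,\qquad Y_n=\lambda|1\rangle\langle0|+\lambda|2\rangle\langle1|+\lambda^{-1}|1\rangle\langle2|+\lambda^{-2}h_n|0\rangle\langle2|$$

act on site $n$ alone. We have $\|Y_n\|\le\lambda+1$ and $\lambda^{-2}\sum_m|b_{nm}|\le\frac12$.

Hence $j$ iterations of Eq. (7), starting from zero, approximate $X_n$ within $2^{-j}(2\lambda+2)$. The approximant has norm at most $2\lambda+2$ and acts only within distance $j$ of $n$. Inserting these approximants into $f$, we find an operator within $\eta$ of $f(X)$ that acts on a ball of some radius $\ell$ and has norm at most $C_f$. Both $\ell$ and $C_f$ depend only on $f$, $\eta$ and $R$. We enlarge $\ell$ so that the ball also determines $\tau(f)$.

Let a torus contain $K$ disjoint copies of this ball, carrying translates $f_1,\dots,f_K$ of $f$. Let $G_i$ be the Hermitian part of the local approximation to $f_i(X)$. The $G_i$ act on different tensor factors, and each has normalized trace at most $-3\eta$.

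By Schur's theorem, $\sum_if_i(X)$ is triangular in some orthonormal basis, with its eigenvalues on the diagonal. Each real solution gives a nonnegative eigenvalue. So at least $M_N$ basis vectors $\psi$ satisfy $\langle\psi,\sum_iG_i\psi\rangle\ge-K\eta$. For $t>0$, Jensen's inequality and Hoeffding's lemma [10] give

$$M_Ne^{-tK\eta}\le\operatorname{Tr}e^{t\sum_iG_i}\le3^N\exp\big[K\big(-3\eta t+\tfrac12t^2C_f^2\big)\big].\tag{8}$$

With $t=2\eta/C_f^2$ this becomes

$$M_N\le3^N\exp\big(-2K\eta^2/C_f^2\big).\tag{9}$$

By periodicity, $K$ can be taken proportional to $N$, which proves (II).

The copies need not be exact. The derivation uses only the common bound $R$ and the inequalities $\tau(f_i)\le-4\eta$. After a slight decrease of $\eta$, these survive small changes of the couplings and fields.

## III. Noninteracting particles and single bonds

The lowest moments follow directly from Eq. (6). A monomial of degree one allows no move, and one of degree two allows a single move. For $x_n^2$ this move must be $x_n^3\to x_n$, which is available when $\alpha_n\ge1$. Using Eq. (2) for the higher powers, we get

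$$\tau(x_n)=\tau(x_nx_m)=0\ \ (n\neq m),\qquad\tau(x_n^2)=\tau(x_n^4)=\tfrac23,\qquad\tau(x_n^3)=h_n .\tag{10}$$

These are the moments of noninteracting particles, but they hold at every coupling. They give

$$\tau\Big(\big(x_n^2-\tfrac32h_nx_n-\tfrac23\big)^2\Big)=\tfrac32\,(h_c^2-h_n^2).\tag{11}$$

Thus $|h_n|>h_c$ at one site of the unit cell implies (II), whatever the interaction.

For $x_n^2x_m^2$ each of the two sites moves once. Either both make the move $x^3\to x$, which contributes $4/9$, or they exchange transfers. The exchange is possible for the eight pairs $(\alpha_n,\alpha_m)\ne(0,0)$ and contributes $8b_{nm}^2/9$. Therefore

$$\tau\big((x_n^2-x_m^2)^2\big)=\tfrac49\,(1-4b_{nm}^2),\tag{12}$$

and one bond with $|b_{nm}|>\frac12$ also implies (II).

Noninteracting particles with $h_n=h_c$ satisfy (P), yet they have degenerate stationary points. The implication from (P) to (I) must therefore use the nonvanishing bonds.

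## IV. Interacting particles

We now assume (P) and derive (I) in four steps. In the plane, Ref. [7] deduces the reality of all bounded orbits from the reality of the support of the equilibrium measure. The first three steps provide a lattice substitute for that argument. Their use of triangular determinants is inspired by the theory of Chebyshev constants and regular measures [11,12].

The origin is an arbitrary site, and all radii are large. The letter $C$ denotes constants independent of the radii, which may change from line to line.

***Step 1: a triangular matrix of traces.*** Let $|n|=|n_1|+\dots+|n_d|$, with balls $B_r=\{|n|\le r\}$ and spheres $S_r=\{|n|=r\}$. Every bond joins two consecutive spheres.

Put $n^+=n+e_1$ if $n_1\ge0$ and $n^+=n-e_1$ if $n_1<0$. The lattice splits into outgoing *rays* $n,n^+,n^{++},\dots$, which start in the planes $n_1=0$ and $n_1=-1$. Let $a(n)$ be the distance from the origin to the first site of the ray through $n$. Along a bond that is not part of a ray, $a(n)$ and $|n|$ both increase by one or both decrease by one.

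Introduce the weights

$$w_n=2^{-a(n)}\times\begin{cases}3^{|n|},&|n|\le2r,\\ 3^{2r}(3/4)^{|n|-2r},&|n|\ge2r.\end{cases}\tag{13}$$

Along a bond inside $B_{2r}$, the ratio $w_m/w_n$ is $3$, $\frac13$, $\frac32$ or $\frac23$. Further out it is $\frac34$, $\frac43$, $\frac38$ or $\frac83$. Two properties follow:

- For every bond, $w_m\le3w_n$, with equality only if $m=n^+$ and $|n|<2r$.
- Every neighbour $m$ of a site $n\in S_{2r}$ has $w_m<w_n$.

Write $w(\gamma)=\sum_n\gamma_nw_n$, and call the part of this sum that comes from one ray the *load* of $\gamma$ on that ray. Multiplying Eq. (6) by $w_n$ and summing gives

$$w(\gamma)=\sum_n\Big[2\nu_nw_n+3\nu'_nw_n+\sum_m\nu_{nm}(3w_n-w_m)\Big].\tag{14}$$

Every term on the right is nonnegative. A move at $n\in S_{2r}$ contributes at least $2w_n$, with equality only for $x_n^3\to x_n$.

Let $A\subset S_{2r}$ and $x_A=\prod_{n\in A}x_n$, and identify $A$ with the exponent of $x_A$. Let $\gamma$ be supported in $B_{2r}$, with $w(\gamma)\le w(A)$. We claim that

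$$\tau(x_Ax^\gamma)=\begin{cases}(2/3)^{|A|}\prod b_{nn^+}&\text{if $\gamma$ and $A$ have equal loads on all rays,}\\0&\text{otherwise,}\end{cases}\tag{15}$$

where the product contains at most $|\gamma|/2$ factors.

To see this, apply Eq. (14) to $\gamma+A$. Its left side is at most $2w(A)$. Its right side is at least $2w(A)$, because every site of $A$ must move. So equality holds. Each site of $A$ then makes one move $x_n^3\to x_n$, and all other moves are transfers $n\to n^+$ with $|n|<2r$. Summing the weighted balance over a single ray shows that the loads agree.

Conversely, suppose that the loads agree. By uniqueness of expansions in base three, the transfers $n\to n^+$ with $|n|<2r$ turn $x^\gamma$ into $x_A\prod b_{nn^+}$. All other terms produced on the way have smaller weight and contribute zero. In $\tau(x_A^2)$ only the moves $x_n^3\to x_n$ at $n\in A$ occur, and they require $\alpha_n\ge1$ there. Hence $\tau(x_A^2)=(2/3)^{|A|}$, which proves Eq. (15).

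Now let $\mathcal P_D$ be spanned by the monomials $x^\gamma$ on $B_{r+1}$ with $\gamma_n\le2$ on $B_r$ and $\gamma_n<D$ on $S_{r+1}$. We use these monomials as an orthonormal basis. Set

$$D_0=2^{d+1},\qquad D=D_0|S_{r+1}|,\qquad D'=D+D_0 .$$

Then $\dim\mathcal P_{D'}\le e\dim\mathcal P_D\le\exp(r^C)$, and $D'\le3^{r-1}$ for large $r$.

Choose for $A$ the sites of $S_{2r}$ on the rays that meet $B_{r+1}$. Different monomials of $\mathcal P_{D'}$ have different loads, since their exponents along a ray are digits in base three, with only the last digit allowed to exceed two. On each of these rays the load is less than that of $A$. So for each such $\gamma$ there is a $\bar\gamma$ on $B_{2r}$, with entries at most two, for which $\gamma+\bar\gamma$ has the loads of $A$. Define

$$\mathsf M_{\gamma\gamma'}=\tau\big(x_Ax^{\bar\gamma}x^{\gamma'}\big),\qquad x^\gamma,\ x^{\gamma'}\in\mathcal P_{D'} .\tag{16}$$

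By Eq. (15), $\mathsf M$ is triangular when the monomials are ordered by weight. All monomials in Eq. (16) have degree at most $r^C$. Since the bonds $b_{nn^+}$ are bounded away from zero, the diagonal entries have modulus at least $\exp(-r^C)$. By (P), all entries have modulus at most $\exp(r^C)$.

Writing $s_i$ for singular values and $\ln^+=\max(\ln,0)$, we conclude that

$$\sum_i\ln^+s_i(\mathsf M^{-1})=\sum_i\ln^+s_i(\mathsf M)-\ln|\det\mathsf M|\le r^C\dim\mathcal P_D .\tag{17}$$

***Step 2: most solutions in a ball are almost real.*** Let $\langle\cdot\rangle_{r,y}$ denote the average over the complex solutions in $B_r$ with boundary values $y$ on $S_{r+1}$. In this step $|y_m|\le R$.

Take the Chebyshev polynomial $p=T_{3^r}(x_0/R)$, for which $\|p\|=1$. Multiply a monomial of $\mathcal P_D$ by $p$ and reduce it using the equations in $B_r$ only. For $m\in S_{r+1}$, these moves never increase

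$$\gamma_m+\sum_{n\in B_r}3^{-|n-m|}\gamma_n .$$

Since $\sum_{n\in\mathbb Z^d}3^{-|n|}=2^d$, the exponent of $x_m$ grows by at most $2(2^d-1)+\frac13<D_0$. We thus obtain a linear map $Q:\mathcal P_D\to\mathcal P_{D'}$.

The entries of $\mathsf MQ$ are $\tau(x_Ax^{\bar\gamma}\,p\,x^{\gamma'})$. Condition (P) therefore gives $\|\mathsf MQ\|\le\exp(r^C)$, although $p$ has degree $3^r$.

Let $\Pi:\mathcal P_{D'}\to\mathcal P_D$ reduce modulo $(x_m-y_m)^D$ for each $m\in S_{r+1}$. Its norm is at most $\exp(r^C)$. In the basis $x^\alpha\prod_m(x_m-y_m)^{j_m}$, the operator $\Pi Q$ is block triangular. Each diagonal block is multiplication by $p$ for the system in $B_r$ with boundary values $y$.

Weyl's inequality [13] states that $\sum\ln^+|\mu_i|\le\sum\ln^+s_i$ for the eigenvalues $\mu_i$ of any matrix. Apply it to $\Pi Q=\Pi\,\mathsf M^{-1}(\mathsf MQ)$, whose singular values are at most $\exp(r^C)s_i(\mathsf M^{-1})$. Equation (17) then yields

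$$\big\langle\ln^+|p|\big\rangle_{r,y}\le r^C.\tag{18}$$

Define $g(z)\ge0$ by $z=R\cosh(g+i\theta)$ with $\theta$ real. This is the Green function of the interval $[-R,R]$. It is continuous and subharmonic on $\mathbb C$, and

$$|\operatorname{Im}z|\le R\sinh g(z),\qquad g(z)\le1+\ln^+(|z|/R).$$

Because $|p|\ge\sinh\big(3^rg(x_0)\big)$, Eq. (18) implies

$$\langle g(x_0)\rangle_{r,y}\le r^C3^{-r}\qquad\text{whenever all }|y_m|\le R.\tag{19}$$

***Step 3: from most solutions to all.*** A single solution has weight only $3^{-|B_r|}$ in Eq. (19). We must show that its contribution cannot be diluted away as the ball grows. For $k\ge1$ put

$$W=e^{kg(x_0)},\qquad\Phi_r(\rho)=\max_{|y_m|\le\rho}\langle W\rangle_{r,y}.$$

The function $\ln\langle W\rangle$ is continuous in the complex fields. Away from the branch locus the solutions are locally holomorphic in the fields, so it is plurisubharmonic there, and by continuity everywhere [14]. Hence $\ln\Phi_r$ is convex in $\ln\rho$.

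For $\rho\ge R$, Eq. (4) first gives $|x_n|\le\rho$ on $B_r$. Iterating it inwards gives $|x_0|\le R(\rho/R)^{3^{-r-1}}$. This bounds the slope of the convex function, so

$$\Phi_r(\rho)\le(\rho/R)^{k3^{-r-1}}\,\Phi_r(R).\tag{20}$$

To compare $\Phi_r$ with $\Phi_{r+1}$, choose $y$ that attains $\Phi_r(R)$ and set $\rho=2^r$. We *release* the sites of $S_{r+1}$ one at a time. This means replacing the condition $x_n=y_n$ by

$$F_n(\mathbf x)\equiv x_n^3-x_n-h_n-\sum_{m\in B_r}b_{nm}x_m=\hat h_n,\qquad|\hat h_n|=\rho^3 .\tag{21}$$

We claim that $\hat h_n$ can be chosen so that the average of $W$ drops by at most a factor $1+C/\rho$.

Leave $t=x_n$ free and keep all the other current conditions. They define an algebraic curve, on which we write $F=F_n$. We may assume that the curve is smooth and that the level set $|F|=\rho^3$ is regular. Indeed, by Sard's theorem this holds after arbitrarily small changes of the right-hand sides and of $\rho$, and the averages depend continuously on these data.

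The argument that led from Eq. (4) to the bound on solutions shows that all coordinates on the curve have modulus at most $\max(|t|,2\rho)$. Thus $|F-t^3|\le R^2\max(|t|,2\rho)$. For large $\rho$, the condition $|F|\ge\rho^3/8$ then forces $|t|\ge\rho/3$, and

$$\Big|\ln|t-y_n|-\tfrac13\ln|F|\Big|\le\delta\equiv C/\rho\qquad\text{where }|F|\ge\rho^3/8 .\tag{22}$$

Let $\Omega$ be the bounded part $|F|<\rho^3$ of the curve. Let $U$ be the sum of its Green functions with poles at the zeros of $t-y_n$, counted with multiplicity. Then $U+\ln|t-y_n|$ is harmonic in $\Omega$. By Eq. (22), it lies within $\delta$ of $\ln\rho$ on $\partial\Omega$, and hence throughout $\Omega$.

Compare $U$ with $U_0=\ln\rho-\frac13\ln|F|$. Both vanish on $\partial\Omega$ and are harmonic in the collar $\rho^3/8<|F|<\rho^3$. On the inner edge of the collar, $U_0=\ln2$ and

$$U\le U_0+2\delta\le(1+3\delta)U_0 .$$

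The maximum principle extends $U\le(1+3\delta)U_0$ to the whole collar. The inward normal derivatives on $\partial\Omega$ therefore obey the same inequality. That of $U_0$, multiplied by arc length, is $\frac13\,d\arg F$. Since $W$ is positive and subharmonic on the curve, the Poisson inequality gives

$$\sum_{t=y_n}W\le\frac{1+3\delta}{3}\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{F=\rho^3e^{i\theta}}W .\tag{23}$$

The released system has three times as many solutions. So some $\hat h_n=\rho^3e^{i\theta}$ has the claimed property.

When all sites of $S_{r+1}$ have been released, we produce the $\hat h_n$ by boundary values $y'$ on $S_{r+2}$. We need

$$\sum_{m\in S_{r+2}}b_{nm}y'_m=\hat h_n\qquad(n\in S_{r+1}).$$

Put $y'_m=0$ unless $m=n^+$ for some $n\in S_{r+1}$. Every outer neighbour $m\neq n^+$ of $n$ has $a(m)=a(n)+1$, and $b_{nn^+}\ne0$. The equations can therefore be solved in order of decreasing $a(n)$. There are at most $r+2$ levels, so $|y'_m|\le C^rR$.

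Combining this with Eq. (20), we obtain

$$\Phi_r(R)\le(1+C2^{-r})^{|S_{r+1}|}\,\Phi_{r+1}(C^rR)\le\exp\big(Cr^d2^{-r}+Ckr3^{-r}\big)\,\Phi_{r+1}(R),\tag{24}$$

with $C$ independent of $k$.

Choose $k=3^j$ and multiply these inequalities over $r\ge j$. The exponents sum to at most $Cj$. For $|x_0|\le R$ we have $g\le1$ and $W\le1+e^kg$, so Eq. (19) shows that $\Phi_r(R)\to1$ as $r\to\infty$. Hence $\Phi_j(R)\le e^{Cj}$.

Now let $\mathbf z$ be any solution of Eq. (2) in $B_j$ with $|z_n|\le R$ on $B_{j+1}$. Its own contribution gives $\Phi_j(R)\ge3^{-|B_j|}\exp\big(3^jg(z_0)\big)$. Therefore

$$|\operatorname{Im}z_0|\le Cj^d\,3^{-j}.\tag{25}$$

A bounded solution on $\mathbb Z^d$ satisfies this for all large $j$ and for every choice of origin. It is therefore real. In particular, all $3^N$ complex solutions on each torus are real.

***Step 4: nondegeneracy.*** Suppose that the Hessian $\mathcal H$ at a stationary point $\mathbf x^*$ of some torus has a real null vector $\xi$. Choose the origin and the normalization so that $\xi_0=\max_n|\xi_n|=1$. Extend $\mathbf x^*$ and $\xi$ periodically. We now consider configurations that keep the period $L$ in the directions $2,\dots,d$ only, and constants may depend on $\mathbf x^*$.

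The bonds along $e_1$ are nonzero, so $\mathcal H\zeta=\varphi$ determines each layer of $\zeta$ from the two preceding layers. Over one period this is an inhomogeneous linear recursion with a fixed transfer matrix. On the slab $|n_1|\le j$, solve it forwards on the spectral subspace with eigenvalues of modulus at most one, and backwards on the complementary subspace. This gives a linear solution operator $\mathcal G$ with supremum norm at most $j^q$, for some $q$ and all large $j$.

The configuration $\mathbf z=\mathbf x^*+\mathbf u$, with $\mathbf u=i\kappa\xi+\zeta$, solves Eq. (2) on the slab provided that

$$\zeta=-\mathcal G\big(3x^*u^2+u^3\big),\tag{26}$$

where products are taken site by site. For $\kappa=j^{-q-1}$ and large $j$, the right side is a contraction of the ball $\max_n|\zeta_n|\le\kappa/2$. Its fixed point gives $|z_n|\le R$ on $B_{j+1}$ and $\operatorname{Im}z_0\ge\frac12j^{-q-1}$. This contradicts Eq. (25).

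All stationary points are thus nondegenerate, and the $3^N$ real solutions are distinct. We have shown that (P) implies (I). By Sec. II, the failure of (P) implies (II). Since (I) and (II) exclude each other, the alternative is proved, and (I) is equivalent to (P).

## V. Critical coupling and disorder

Fix the $V_{nm}$ and fields with $|h_n|<h_c$, and increase $\epsilon$ from zero. Let $\epsilon_c(L)$ be the first coupling at which the torus of side $L$ has a degenerate stationary point. Below this value the continuation argument of Ref. [2] applies. The stationary points are labelled by $\{+,0,-\}^N$, and exactly $\binom N{N_s}2^{N-N_s}$ of them have $N_s$ unstable directions. Put $\epsilon_c=\inf_L\epsilon_c(L)$.

This number is positive, as in Ref. [3]. For small $\epsilon$, Eq. (2) keeps $|x_n^3-x_n|$ uniformly below $h_c$. Then $3x_n^2-1$ stays away from zero, and the Hessian is diagonally dominant on every torus. Equation (12) gives the upper bound $\epsilon_c\le1/(2\max|V_{nm}|)$.

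Condition (P) holds for $\epsilon<\epsilon_c$, and by continuity of $\tau$ it also holds at $\epsilon_c$. So (I) holds at $\epsilon_c$, which means that $\epsilon_c(L)>\epsilon_c$ for every $L$. *The labelling and the binomial saddle index distribution therefore hold on the closed interval $[0,\epsilon_c]$ for all tori.*

On the other hand, (I) fails at each $\epsilon_c(L)$. A witness remains a witness under small changes of $\epsilon$, so (II) holds in a neighbourhood of each of these couplings. Consequently

$$\epsilon_c=\inf\{\epsilon>0:\ \Sigma(\epsilon)<\ln3\}.\tag{27}$$

The limit of the symbolic labelling is thus a singular point of the complexity. The function $\Sigma(\epsilon)$ is constant up to $\epsilon_c$ and takes smaller values arbitrarily close above it.

The result extends to a soft-spin glass. Let all bonds and fields be independent. Let the bonds have a common law with compact support not containing zero, and let the fields have a common law with compact support. *Then either every sample with values in these supports has $3^N$ nondegenerate stationary points on every torus, or $M_N\le3^Ne^{-cN}$ with probability at least $1-e^{-c'N}$ for all large $N$, where $c,c'>0$.*

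Indeed, suppose that one sample violates the first statement. Its periodic continuation violates (I) and so has a witness, where $R$ is chosen to cover all samples. With positive probability, the data in a ball of radius $\ell$ are close enough to those of this sample for the witness to apply. These events are independent for disjoint balls. Except with exponentially small probability, their number $K$ is at least a fixed positive multiple of $N$, and Eq. (9) gives the bound.

## VI. Discussion and conclusions

For the nearest-neighbour φ⁴ lattice, the weak-coupling count $3^N$ has been turned into an equivalence that holds at any coupling, in any dimension and with any periodic pattern of signs. Maximal complexity, the exact count on every torus, the reality of all bounded solutions and the positivity condition (P) are one and the same property.

No intermediate regime exists in which some stationary points are lost while the complexity remains $\ln3$. Whenever maximal complexity fails, a single polynomial in finitely many displacements certifies this, as in Eqs. (11) and (12).

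Several questions remain. The continuation argument of Ref. [2] allows more general interactions than those treated here. The estimate of Sec. II holds for any harmonic interaction of finite range, but Sec. IV uses the nearest-neighbour geometry. We have also not determined $\Sigma$ or the saddle index distribution in case (II). Finally, we have not excluded that case (I) reappears at some $\epsilon>\epsilon_c$, although Eq. (12) confines any such return to $\epsilon\le1/(2\max|V_{nm}|)$.
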